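\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{cor*}{Corollary}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\g}{\mathfrak g}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Instantons fall through the lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Wilson's gauge action on $\ZZ^4$ has no non-flat critical
points with bounded action and sufficiently small plaquettes, and that
under the Wilson flow the BPST instanton of size $\rho$ shrinks to the
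lattice scale in time $(\frac54+o(1))\rho^4$.
\end{abstract}

\maketitle

\section{Introduction}

A gauge field $U$ on $\ZZ^4$ attaches to every edge an element of a
compact group $G\subset U(n)$. Its Wilson action \cite{W74} is
\begin{equation}
S(U):=\sum_{p}\real\tr(1-P_p)\label{eq:action}
\end{equation}
where $P_p$ is the product of these elements around the plaquette $p$.
The gradient flow of $S$ is called the Wilson flow \cite{L10}. The field
is \emph{$\epsilon$-admissible} if $|P_p-1|\le\epsilon$ for all $p$, and
\emph{flat} if $P_p=1$ for all $p$. L\"uscher \cite{L82} showed how to
assign a topological charge to admissible fields. Along a continuous
deformation the charge can change only if admissibility is lost.

In the continuum the action is scale invariant, and the BPST instantons
\cite{BPST} form a family of minimizers of arbitrary size $\rho$. Since the
numerical experiments of the 1980s (see \cite{IY83,T85}) it has been
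believed that (\ref{eq:action}) has no solutions of this kind: an instanton
placed on the lattice shrinks until it falls between the sites. The
accepted explanation is that of Garc\'{\i}a P\'erez, Gonz\'alez-Arroyo,
Snippe and van Baal \cite{GGSB}, who inserted the instanton into
(\ref{eq:action}) and found, in our normalization,
\begin{equation}
S=4\pi^2\Big(1-\frac1{5\rho^2}+O(\rho^{-4})\Big).\label{eq:heur}
\end{equation}
The matter is of practical interest because the flow is a standard tool for
measuring the charge. Tanizaki, Tomiya and Watanabe \cite[\S4.1]{TTW}
studied the collapse numerically, and state the expectation that on the
infinite lattice it takes a time of order $\rho^4$.

We know of no proof of either prediction, and the existing theorems all go
in the direction of stability. Waldron \cite{W19} proved that the continuum
flow in four dimensions has no finite time singularities. Gantumur
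\cite{G26} proved that the Wilson flow on a torus converges to the
continuum flow on bounded time intervals, which in our units have length
$O(\rho^2)$. Formula (\ref{eq:heur}) is not a proof, since it concerns one
family of fields. A solution might consist of several instantons and
anti-instantons, at very different scales, whose interaction competes with
the term $\rho^{-2}$. The scaling argument of Derrick \cite{D64} would rule
this out, but a lattice field cannot be dilated, and the error of an
approximate dilation grows with the distance from its center.

In this note we prove both predictions. We show that for every $E$ there is
an $\epsilon>0$ such that an $\epsilon$-admissible critical point with
$S\le E$ is flat. No assumption of stability, symmetry or self-duality is
made. This is theorem \ref{thm:none}. Next we show that a field whose
action density has a finite second moment either loses admissibility under
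the flow, or has action tending to zero (theorem \ref{thm:flow}). It follows
that every continuum instanton, of any charge and for any $G$, sampled with
mesh $1/\rho$, loses admissibility within time $C\rho^4$. For the BPST
instanton we find that the time is
\[
\big(\tfrac54+o(1)\big)\rho^4,
\]
see theorem \ref{thm:exact}. We make no claim about the flow after this
time.

All of this comes from one identity, theorem \ref{thm:virial}. If $I$ is
the second moment of the action density and $J$ is the gradient of $S$, it
says that along the flow
\begin{equation}
\dot I\approx-\sum_x|x|^2|J|^2-\frac16\sum_x\sum_{\mu\ne\nu}
|D_\mu F_{\mu\nu}|^2.\label{eq:rough}
\end{equation}
With only the first term this is a continuum identity, of the type used by
Waldron \cite{W19}. The second term is created by the lattice, and it
forces collapse as in Glassey's argument for the nonlinear Schr\"odinger
equation \cite{G77}. To find it we expand the lattice operators in
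differential operators. Such expansions are familiar as formal series
\cite{LW85,GGSB}. We need them to arbitrary precision and with error
bounds, because (\ref{eq:rough}) has to be cut off at a radius which is a
large power of the size of the instanton.

\subsection{Basic definitions}

For matrices we use the product $\real\tr(X^*Y)$ and its norm $|\cdot|$.
The Lie algebra of $G$ is $\g$, and $\pi$ is the orthogonal projection on
$\g$. For functions on $\ZZ^4$, $\langle\cdot,\cdot\rangle$ and
$\|\cdot\|$ refer to $\ell^2$, and $\|\cdot\|_\Omega$ to $\ell^2(\Omega)$.
Norms of forms are summed over increasing indices. By $\tilde f(x)$ we mean
the maximum of $|f|$ over a ball of bounded radius around $x$. The radius
may change from line to line.

The field $U$ defines operators $T_\mu f(x)=U_\mu(x)f(x+e_\mu)$ and
$T_{-\mu}=T_\mu^{-1}$, $\mu=1,\dotsc,4$, on $\mathbb C^n$-valued functions.
We identify a matrix-valued function with the operator of multiplication by
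it. Thus the plaquettes are
$P_{\mu\nu}=T_\mu T_\nu T_\mu^{-1}T_\nu^{-1}$. For matrix-valued $f$ and
$\mu=\pm1,\dotsc,\pm4$ put
\[
\tau_\mu f=T_\mu fT_\mu^{-1},\qquad\nabla_\mu=\tau_\mu-1,\qquad
\Delta=-\sum_{\mu>0}\nabla_{-\mu}\nabla_\mu .
\]
Then $\nabla_\mu^*=\nabla_{-\mu}$, and $\tau_\mu\tau_\nu f$ is the conjugate
of $\tau_\nu\tau_\mu f$ by $P_{\mu\nu}$. For a word $w$ in the letters
$\pm1,\dotsc,\pm4$, $\nabla_w$ is the corresponding product and $|w|$ is its
length. Indices of forms are positive. We let $d$ be the exterior
derivative formed with the $\nabla_\mu$, and $d^*$ its adjoint. Since
$\big||f(x+e_\mu)|-|f(x)|\big|\le|\nabla_\mu f(x)|$, the Sobolev inequality
$\|f\|_4\le C\|\nabla f\|$ holds for $f\in\ell^2$, uniformly in $U$.

A variation $\delta T_\mu=a_\mu T_\mu$, with $a_\mu$ $\g$-valued, gives
\begin{equation}
\delta P_{\mu\nu}=(a_\mu+\tau_\mu a_\nu)P_{\mu\nu}
-P_{\mu\nu}(a_\nu+\tau_\nu a_\mu).\label{eq:dP}
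\end{equation}
So the variation of $\real\tr(1-P_{\mu\nu})$ is the scalar product of
$(da)_{\mu\nu}$ with $\hat P_{\mu\nu}:=\pi P_{\mu\nu}$, and
$\delta S=\langle J,a\rangle$ with $J:=d^*\hat P$. The Wilson flow is
\[
\dot U_\mu=-J_\mu U_\mu .
\]
This is a Lipschitz equation, and it has a unique solution for all times.
If $S<\infty$ then $\|J\|^2\le CS$ and $\dot S=-\|J\|^2$.

Throughout we fix $E$ and consider non-flat fields with $S\le E$. They are
$\epsilon_0$-admissible, where $\epsilon_0=\epsilon_0(G)$ is so small that
$B_{\mu\nu}:=\log P_{\mu\nu}$ lies in $\g$ and $|P-1|\le|B|\le2|P-1|$. We
also fix an integer $M\ge10$, the precision, and define
\[
b=\max_{x,\mu,\nu}|B_{\mu\nu}(x)|,\qquad
h_k^2=\sum_{|w|=k}\|\nabla_wB\|^2,\qquad m=h_M^{1/M}.
\]
One should think of $1/m$ as the length on which $U$ is smooth. Since
$\nabla_\mu$ is bounded and injective on $\ell^2$, we have $0<m\le C$.
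Finally,
\[
W_R=\sum_{\mu\ne\nu}\|\nabla_\mu B_{\mu\nu}\|^2_{|x|\le R},\qquad
W=W_\infty .
\]
The constants $c$, $C$ and those in $\lesssim$ and $O(\cdot)$ may depend on
$G$, $E$ and $M$.

\section{The virial identity}

Fix a smooth radial function $\psi_0\le|x|^2$ which is nondecreasing in
$|x|$, equal to $|x|^2$ for $|x|\le1$, and constant for $|x|\ge2$. For
$R\ge1$ let $\psi(x)=R^2\psi_0(x/R)$ and
\[
I_R=\sum_p\psi(x_p)\real\tr(1-P_p),\qquad
\cD=\sum_{x,\nu}\psi(x+\tfrac12e_\nu)|J_\nu(x)|^2,
\]
where $x_p$ is the center of $p$. This section is devoted to the precise
form of (\ref{eq:rough}).

\begin{thm}\label{thm:virial}
Along the flow $\dot I_R\le C$ for all $R\ge1$. If $m$ is sufficiently small
and $R\ge1/m$, then
\[
\dot I_R=-\cD-\tfrac16W_R+O\big(m^2\sqrt{\cD}+m\|J\|+\beta\gamma
+m^2\sqrt\beta+m^3+Rm^{M-4}\big),
\]
where $\beta=\|B\|_{R/2\le|x|\le4R}$ and
$\gamma=\|F^+\|_{3R/4\le|x|\le3R}$.
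\end{thm}

Here $F$ is a corrected version of $B$, defined in (\ref{eq:defF}) below,
and $F^\pm=\frac12(F\pm*F)$. It satisfies $|F|\lesssim\tilde B$, so
$\gamma\lesssim\beta$. Nothing more about $\gamma$ is needed until section
\ref{sec:exact}.

We start with the bookkeeping. Assume $R\ge1/m$. A \emph{cutoff} is a real
function $\zeta$ with $|\nabla_w\zeta|\le C_wR^{-|w|}$ for all $w$. A
\emph{monomial} is a function obtained from the $B_{\mu\nu}$ by taking
products, multiplying by cutoffs, and applying $\pi$ and the
$\nabla_{\pm\mu}$. Its \emph{dimension} is the number of $\nabla$'s plus
twice the number of $B$'s. Let $\PP_k$ consist of the linear combinations of
monomials of dimension at least $k$, plus remainders which are
$O(\tilde B^M)$. The coefficients must not depend on $U$ or $R$. The
remainders are there to absorb the tails of power series. Let $\PP_k'$ be
defined in the same way with monomials containing at least two $B$'s. For
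example $P-1\in\PP_2$, $J\in\PP_3$ and $\hat P-B\in\PP_6'$, the last because
even powers of $B$ are Hermitian.

\begin{lem}\label{lem:size}
We have $b\lesssim m^2$, $h_{M+1}\gtrsim m^{M+1}$, and
$\|\nabla_wB\|_\infty\lesssim m^{|w|+2}$ for $|w|\le M-4$. If $f\in\PP_k$
then $\|f\|\lesssim m^{\min(k-2,M)}$. If $f\in\PP_k'$ then
\[
\|f\|\lesssim(b/m^2)^{1/M}m^{\min(k-2,M+2)},\qquad
\|f\|_1\lesssim m^{\min(k-4,M)}.
\]
\end{lem}

\begin{proof}
Summation by parts gives $h_j^2\le Ch_{j-1}h_{j+1}$. As $h_0\le C$, we get
$h_j\lesssim m^j$ for $j\le M$, and $h_{M+1}\gtrsim m^{M+1}$. Since
$\nabla_\mu$ is bounded, $h_j\lesssim m^{\min(j,M)}$ for every fixed $j$.

The function $|e^{t\Delta}f|$ is dominated by the scalar heat semigroup
applied to $|f|$, so $\|e^{t\Delta}f\|_\infty\le Ct^{-1}\|f\|$. Insert this
in
\[
f=\int_0^\infty te^{-t}e^{ts\Delta}(1-s\Delta)^2f\,dt
\]
and optimize over $s>0$ to get $\|f\|_\infty^2\le C\|f\|\,\|\Delta^2f\|$.
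This proves the claims about $b$ and $\|\nabla_wB\|_\infty$. The
one-dimensional inequality
$\|\nabla_\mu f\|_\infty^2\le C\|f\|_\infty\|\nabla_\mu^2f\|_\infty$ lets us
interpolate between the lengths $0$ and $M-4$, with the result
\begin{equation}
\|\nabla_wB\|_\infty\lesssim(b/m^2)^{1/M}m^{\min(|w|+2,M-3)}.\label{eq:sup}
\end{equation}
(For $|w|>M-5$ use again that $\nabla_\mu$ is bounded.)

The operator $\nabla_\mu$ commutes with $\pi$, and
$\nabla_\mu(fg)=(\nabla_\mu f)g+f\nabla_\mu g+(\nabla_\mu f)(\nabla_\mu g)$.
Hence it suffices to treat monomials whose factors are derivatives of
cutoffs and $\nabla_{w_1}B,\nabla_{w_2}B,\dotsc$, with
$|w_1|\ge|w_2|\ge\dotsb$. A factor $\nabla_w\zeta$ is $O(m^{|w|})$. For the
$\ell^2$ bounds, estimate $\nabla_{w_1}B$ in $\ell^2$ and the other factors
by (\ref{eq:sup}). If there is a single $B$, or if $|w_2|\le M-5$, the
exponents add up to at least the one claimed. Otherwise their sum is at
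least $2M-7\ge M+2$. For the $\ell^1$ bound, estimate the first two factors
in $\ell^2$. The remainders have $\ell^2$ norm $O(b^{M-1})$ and $\ell^1$
norm $O(b^{M-2})$, which is enough.
\end{proof}

Next we extend the notion of dimension to operators. Put
$\Theta_\mu=T_\mu-1$. Let $\cA_k$ be spanned by the $\Theta_w$ with
$|w|\ge k$ and by the $f\Theta_w$ with $f\in\PP_j$ and $j+|w|\ge k$. From
$\Theta_\mu f=(\tau_\mu f)\Theta_\mu+\nabla_\mu f$ we get
$\cA_j\cA_k\subset\cA_{j+k}$. We write $\equiv$ for equality modulo $\cA_M$.
In $\cA_0/\cA_M$ the ideal $\cA_1/\cA_M$ is nilpotent, so its elements may
be substituted in any identity between noncommutative power series. All
such series will be truncated after degree $M$. The following lemma turns
congruences into estimates.

\begin{lem}\label{lem:symbol}
A multiplication operator in $\cA_M$ belongs to $\PP_M$.
\end{lem}

\begin{proof}
Every element of $\cA_0$ is, in a unique way, a finite sum
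$\sum_{k\in\ZZ^4}f_kT_1^{k_1}\dotsm T_4^{k_4}$. Let $\sigma$ send it to
$\sum f_k$. Then $\sigma$ commutes with left multiplication by functions and
$\sigma(1)=1$. It is therefore enough to show that
$\sigma(f\Theta_w)\in\PP_M$ when $j+|w|\ge M$ and either $f\in\PP_j$, or
$j=0$ and $f=1$.

We use downward induction on $j$. For $j\ge M$ the claim holds because
$\sigma(\Theta_w)$ is a polynomial in shifted plaquettes, and so is a
constant plus an element of $\PP_2$. For $j<M$ the word $w$ is not empty.
Sort its letters by absolute value, using
$[\Theta_\mu,\Theta_\nu]=(P_{\mu\nu}-1)T_\nu T_\mu$. Each commutator
produces terms of the same kind with $j$ larger by at least $2$. For a
sorted nonempty word $\sigma(\Theta_w)=0$.
\end{proof}

Let $l_0$ be the Taylor polynomial of degree $M$ of $\log z$ at $1$, let
$l(z)=\frac12(l_0(z)-l_0(1/z))$, and define
\[
Z_\mu=l(T_\mu),\qquad D_\mu=l(\tau_\mu).
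\]
The operator $D_\mu$ is skew-adjoint and has finite range. We have
$T_\mu\equiv e^{Z_\mu}$, and hence $[Z_\mu,f]\equiv D_\mu f$ for
$f\in\PP_2$. Since $l(st)-l(s)-l(t)$ vanishes to order $M$ at $(1,1)$,
$D_\mu$ obeys the Leibniz rule up to terms carrying at least $M$
differences.

By the Campbell--Hausdorff formula there is a noncommutative series $\Phi$
with $\log(e^Ze^Ye^{-Z}e^{-Y})=\Phi(\ad Z,\ad Y)[Z,Y]$, and we may take
\begin{equation}
\Phi(z,y)=1+\tfrac12(z+y)+\tfrac16(z^2+y^2)+\tfrac18(zy+yz)+\dotsb
\label{eq:Phi}
\end{equation}
(note that $\ad Z$ and $\ad Y$ commute on $[Z,Y]$). Define a $\g$-valued
$2$-form by
\begin{equation}
F_{\mu\nu}=\Phi(D_\mu,D_\nu)^{-1}B_{\mu\nu},\qquad\mu<\nu.\label{eq:defF}
\end{equation}
Then $F_{\mu\nu}\equiv[Z_\mu,Z_\nu]$, and the Jacobi identity gives
\begin{equation}
[D_\mu,D_\nu]f\equiv[F_{\mu\nu},f],\qquad
D_\lambda F_{\mu\nu}+D_\mu F_{\nu\lambda}+D_\nu F_{\lambda\mu}\equiv0.
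\label{eq:rules}
\end{equation}
So $D$ and $F$ obey the rules of the continuum, with errors in $\PP_M$,
although they live on the lattice.

The same is true of variations. Let $\phi(z)=(e^z-1)/z$, let
$\alpha_\mu\in\PP_2$ be $\g$-valued, and put $a_\mu=\phi(D_\mu)\alpha_\mu$.
The derivative of $e^Z$ in the direction $\alpha$ is
$(\phi(\ad Z)\alpha)e^Z$. Thus the variation $\delta T_\mu=a_\mu T_\mu$
agrees modulo $\cA_M$ with the one induced by $\delta Z_\mu=\alpha_\mu$.
Differentiating the above identities of power series, we see that the
variations of $F$ and of $B\equiv\Phi(D)F$ are given, modulo $\PP_M$, by the
product rule and
\begin{equation}
\delta D_\mu=\ad\alpha_\mu,\qquad
\delta F_{\mu\nu}=D_\mu\alpha_\nu-D_\nu\alpha_\mu.\label{eq:var}
\end{equation}

We can now dilate a lattice field. Let $X_\lambda=\partial_\lambda\psi$.
This function vanishes for $|x|\ge2R$ and satisfies
$|X_\lambda|^2\lesssim\psi$. Both $X_\lambda/R$ and
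$X_{\lambda\mu}:=D_\mu X_\lambda$ are cutoffs.

\begin{lem}\label{lem:dilate}
Let $\alpha_\nu=\sum_\lambda X_\lambda F_{\lambda\nu}$ and
$a_\nu=\phi(D_\nu)\alpha_\nu$. If $m$ is sufficiently small and $R\ge1/m$,
then
\[
\langle J,a\rangle=-\tfrac16W_R+
O\big(\beta\gamma+m^2\sqrt\beta+m^3+Rm^{M-4}\big).
\]
\end{lem}

\begin{proof}
We have $\alpha/R\in\PP_2$ and everything is linear in $\alpha$, so in this
proof congruences are modulo $R\PP_M$. The densities that we sum contain at
least two $B$'s. By lemma \ref{lem:size}, each use of a congruence therefore
costs $O(Rm^{M-4})$.

Write $\real\tr(1-e^B)=\frac12|B|^2-\sum_{j\ge2}\tr B^{2j}/(2j)!$ and
substitute $\Phi(D)F$ for $B$. We get
$\langle J,a\rangle=\sum_x\delta\cL+O(Rm^{M-4})$, where $\cL$ is a finite
combination of traces of products of two or more factors $D\dotsm DF$, and
$\delta$ is computed by (\ref{eq:var}). Both $D_\mu$ and $\delta D_\mu$ are
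skew-adjoint, so we may sum the quadratic terms by parts before varying
them. By (\ref{eq:Phi}),
\begin{equation}
\Phi(D_\mu,D_\nu)^*\Phi(D_\mu,D_\nu)=1+\tfrac1{12}(D_\mu^2+D_\nu^2)
+\text{terms of degree}\ge3.\label{eq:PhiPhi}
\end{equation}
Hence we may take
\begin{equation}
\cL=\tfrac12|F|^2-\tfrac1{24}\sum_{\mu\ne\nu}|D_\mu F_{\mu\nu}|^2
+\text{terms of dimension}\ge7,\label{eq:L}
\end{equation}
in agreement with \cite{GGSB}.

Put $\delta'=\delta-\sum X_\lambda D_\lambda$. From (\ref{eq:rules}),
(\ref{eq:var}) and the Leibniz rule,
\[
\delta'F_{\mu\nu}\equiv\sum_\lambda\big(X_{\lambda\mu}F_{\lambda\nu}
+X_{\lambda\nu}F_{\mu\lambda}\big),\qquad
\delta'(D_\mu f)\equiv D_\mu\delta'f+\sum_\lambda X_{\lambda\mu}D_\lambda f.
\]
The point is that $X$, which has size $R$, enters only through the cutoffs
$X_{\lambda\mu}$. So $\delta'$ preserves dimension. Summing by parts,
\[
\langle J,a\rangle=\sum_x\Big(\delta'\cL-\sum_\lambda
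X_{\lambda\lambda}\cL\Big)+O(Rm^{M-4}).
\]
We go over the three parts of (\ref{eq:L}). The last contributes $O(m^3)$
by lemma \ref{lem:size}. For the others let $\Omega=\{3R/4\le|x|\le3R\}$.
As $R$ is large, $X_{\lambda\mu}=2\delta_{\lambda\mu}$ for $|x|\le7R/8$ and
$X_{\lambda\mu}=0$ for $|x|\ge5R/2$.

The first part contributes
$\sum_x\sum_{\lambda,\mu}X_{\lambda\mu}\mathcal T_{\lambda\mu}$, where
\[
\mathcal T_{\lambda\mu}=\sum_\nu\real\tr(F_{\lambda\nu}^*F_{\mu\nu})
-\tfrac12\delta_{\lambda\mu}|F|^2
\]
is the stress tensor. It is trace free, and it is bilinear in $F^+$ and
$F^-$. So only $\Omega$ contributes, and it gives $O(\beta\gamma)$.

In the second part, for $|x|<3R/4$ we have $\delta'F\equiv4F$,
$\delta'(DF)\equiv6DF$ and $\sum X_{\lambda\lambda}=8$. There the summand is
$-\frac{12-8}{24}\sum|D_\mu F_{\mu\nu}|^2$. On $\Omega$ it is
$O(|DF|^2+|F||DF|/R)$, and for $|x|>3R$ it vanishes. Since
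$D_\mu F_{\mu\nu}-\nabla_\mu B_{\mu\nu}\in\PP_4$, the total is
$-\frac16W_R+O(m^3+m\|DF\|_\Omega)$. Finally, let $\chi$ be a cutoff equal
to $1$ on $\Omega$ and supported in $\{2R/3\le|x|\le7R/2\}$. Then
\begin{equation}
\|\chi D_\mu F\|^2=-\langle D_\mu(\chi^2D_\mu F),F\rangle\lesssim m^2\beta,
\label{eq:local}
\end{equation}
because $D_\mu(\chi^2D_\mu F)\in\PP_4$. Thus
$m\|DF\|_\Omega\lesssim m^2\sqrt\beta$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:virial}]
By (\ref{eq:dP}), $\dot I_R=-\langle J,d^*(\psi\hat P)\rangle$, with $\psi$
evaluated at the centers of the plaquettes. Write $y=x+\frac12e_\nu$. The
$\nu$ component of $d^*(\psi\hat P)$ at $x$ is
\[
\sum_\mu\Big(\psi(y-\tfrac12e_\mu)\,\tau_{-\mu}\hat P_{\mu\nu}
-\psi(y+\tfrac12e_\mu)\,\hat P_{\mu\nu}\Big).
\]
The second derivatives of $\psi$ are $O(1)$ and the third are $O(1/R)$.
Therefore $\dot I_R=-\cD+\langle J,v\rangle$, where
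\[
v_\nu=\sum_\mu X_\mu(y)\,\tfrac12(1+\tau_{-\mu})\hat P_{\mu\nu}
+O\big(|\nabla\hat P|+\tilde B/R\big).
\]
In particular $\langle J,v\rangle\lesssim\sqrt\cD+1$, and the first claim
follows.

For the second we compare $v$ with the $a$ of lemma \ref{lem:dilate}. By
(\ref{eq:Phi}),
\begin{equation}
\hat P_{\mu\nu}\in(1+\tfrac12D_\mu+\tfrac12D_\nu)F_{\mu\nu}+\PP_4,
\label{eq:PF}
\end{equation}
so $\frac12(1+\tau_{-\mu})\hat P_{\mu\nu}\in(1+\frac12D_\nu)F_{\mu\nu}+\PP_4$.
In $a_\nu=\phi(D_\nu)\sum_\mu X_\mu F_{\mu\nu}$ move $X_\mu$ to the left,
using $\nabla(Xf)=X\nabla f+(\nabla X)\tau f$ and
$X_\mu(x)+\frac12X_{\mu\nu}=X_\mu(y)+O(1/R)$. This gives
\[
a_\nu\in\sum_\mu X_\mu(y)\big((1+\tfrac12D_\nu)F_{\mu\nu}+\PP_4\big)
\]
up to a function of norm $O(m)$. Hence $|v-a|\le\sqrt\psi\,f_1+f_2$ with
$\|f_1\|\lesssim m^2$ and $\|f_2\|\lesssim m$. So
$|\langle J,v-a\rangle|\lesssim m^2\sqrt\cD+m\|J\|$, and lemma
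\ref{lem:dilate} finishes the proof.
\end{proof}

The computation (\ref{eq:local}), with $\nabla_\mu B$ in place of $D_\mu F$
and a cutoff equal to $1$ for $|x|\ge R$, also shows that
\begin{equation}
W-W_R\lesssim m^2\|B\|_{|x|\ge R/2}\label{eq:tail}
\end{equation}
under the same assumptions on $m$ and $R$.

\section{The stationary problem}

We prove the absence of solutions in a quantitative form, which will be
needed for the flow.

\begin{thm}\label{thm:none}
For every $G$ and $E$ there are $\epsilon>0$ and $q<\infty$ such that every
$\epsilon$-admissible field on $\ZZ^4$ with $S\le E$ satisfies
\[
\|J\|\ge b^{\,q}.
\]
In particular, if such a field is a critical point of $S$ then it is flat.
\end{thm}

Admissibility cannot be dropped. For $G=SU(2)$, the field equal to $-1$ on
one edge and to $1$ on all others has $\hat P=0$, so it is critical without
being flat.

Three lemmas are needed. The first says that the flow makes the field
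smoother unless the curvature is concentrated at scale $1/m$. The second
says that such concentration makes $W_R$ large. The third finds a radius at
which $\beta$ is small.

\begin{lem}\label{lem:smooth}
There is a $\kappa>0$ such that along the flow $\dot m\le-\kappa m^3$
whenever $b\le\kappa m^2$. In all cases $\dot m\le Cm^3$.
\end{lem}

\begin{proof}
Reversing the order of $T_\lambda T_\mu T_\nu$ in the two possible ways
gives the lattice Bianchi identity
\[
P_{\lambda\mu}(\tau_\mu P_{\lambda\nu})P_{\mu\nu}
=(\tau_\lambda P_{\mu\nu})P_{\lambda\nu}(\tau_\nu P_{\lambda\mu}).
\]
Its linear part is $dB$, so
\begin{equation}
dB\in\PP_4',\qquad d^*B-J\in\PP_7'.\label{eq:hodge}
\end{equation}
For any $2$-form $\omega$,
\begin{equation}
\big((dd^*+d^*d+\Delta)\omega\big)_{\mu\nu}=\sum_\lambda\big(
[\nabla_\mu,\nabla_{-\lambda}]\omega_{\lambda\nu}
-[\nabla_\nu,\nabla_{-\lambda}]\omega_{\lambda\mu}\big),\label{eq:weitz}
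\end{equation}
and each commutator contains a factor $P-1$. By (\ref{eq:dP}),
$\dot B+dJ\in\PP_5'$. Together these give $(\partial_t-\Delta)B\in\PP_4'$.

The operators $[\Delta,\nabla_\mu]$ and $[\partial_t,\nabla_\mu]$ map
$\PP_k$ into $\PP_{k+3}'$. For the latter, note that
$\dot\tau_\mu f=-[J_\mu,\tau_\mu f]$ for $\mu>0$. Hence
$(\partial_t-\Delta)\nabla_wB\in\PP'_{|w|+4}$. Take the product with
$\nabla_wB$, sum over $|w|=M$ and apply lemma \ref{lem:size}:
\[
\frac d{dt}h_M^2\le-h_{M+1}^2+Ch_M(b/m^2)^{1/M}m^{M+2}.
\]
Since $h_M=m^M$ and $h_{M+1}\gtrsim m^{M+1}$, we get
$\dot m\le m^3\big(-c+C(b/m^2)^{1/M}\big)$. Both claims follow, as
$b\lesssim m^2$.
\end{proof}

\begin{lem}\label{lem:uncert}
For $r\ge1$ and $1\le R\le\infty$,
\begin{equation}
\|B\|^2_{|x|\le r}\lesssim r\sqrt{W_R}+r/R.\label{eq:uncert}
\end{equation}
If $b\ge\kappa m^2$, the maximum $b$ is attained at $x=0$, and $R\ge C/m$,
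then $W_R\gtrsim m^2$.
\end{lem}

\begin{proof}
We may assume $4r\le R<\infty$. Fix $\mu\ne\nu$. Let $\zeta$ be $x_\mu/r$
truncated to $[-2,2]$, multiplied by a cutoff with values in $[0,1]$ which
equals $1$ for $|x|\le R/2$ and $0$ for $|x|\ge3R/4$. Then
$\nabla_\mu\zeta\ge r^{-1}\mathbf 1_{|x|\le r}-C/R$. On the other hand,
\[
\sum_x(\nabla_\mu\zeta)|B_{\mu\nu}|^2
=-\sum_x\zeta(x+e_\mu)\nabla_\mu|B_{\mu\nu}|^2\lesssim\sqrt{W_R}.
\]
This proves (\ref{eq:uncert}). For the second claim,
$\|\nabla B\|_\infty\lesssim m^3$ shows that $|B|\ge\kappa m^2/2$ for
$|x|\le c/m$. So the left side of (\ref{eq:uncert}) is at least a constant
when $r=\max(1,c/m)$.
\end{proof}

The next lemma is a lattice form of the decay of Yang--Mills fields on
annuli of small energy (compare \cite{R93}). The iteration at the end is
Widman's hole filling \cite{W71}. It is essential that $M$ plays no role
here.

\begin{lem}\label{lem:neck}
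There are $K$, $C$ and $\delta_0>0$, depending only on $G$ and $E$, such
that for every $0<\delta\le\delta_0$ there is an
$R\in[\delta^{-1},\delta^{-K}]$ with
\[
\|B\|_{R/2\le|x|\le4R}\le C\big(\delta+\delta^{-K}\|J\|\big).
\]
\end{lem}

\begin{proof}
Let $\eta$ be a small constant and $r_0$ a large one. Call the shell
$\Sigma_j=\{2^j\le|x|<2^{j+1}\}$ \emph{good} if $\|B\|_{\Sigma_j}\le\eta$.
Suppose that $r_0\le r_1<r_2$ and that $\{r_1/4\le|x|<4r_2\}$ is a union of
good shells. For a $\g$-valued $2$-form $\omega$ supported in
$\{r_1/2\le|x|\le2r_2\}$ put
\[
H=\|\omega\|+\big\||x|\nabla\omega\big\|,\qquad
\Gamma=\big\||x|d\omega\big\|+\big\||x|d^*\omega\big\|.
\]
We first show that $H\lesssim\Gamma$. The Sobolev inequality, localized to
each shell, gives
$\sum_j4^j\|\tilde\omega\|_{\ell^4(\Sigma_j)}^2\lesssim H^2$. On the part of
any shell where $\tilde\omega\ne0$, the $\ell^2$ norm of $\tilde B$ is
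$O(\eta)$, and hence so is its $\ell^4$ norm. Therefore
\begin{equation}
\sum_x|x|^2\tilde B\tilde\omega^2\lesssim\eta H^2,\qquad
\big\||x|\tilde B\tilde\omega\big\|\lesssim\eta H.\label{eq:absorb}
\end{equation}
Let $u=|x|^2\omega$, $g=|x|^{-2}$ and $Y=\||x|^{-1}\nabla u\|$. By
(\ref{eq:weitz}) and (\ref{eq:absorb}),
\[
\langle u,-\Delta\omega\rangle=\langle du,d\omega\rangle
+\langle d^*u,d^*\omega\rangle+O(\eta H^2)\lesssim H\Gamma+\eta H^2.
\]
On the other hand $\omega=gu$, and $\Delta g=O(|x|^{-6})$ since $g$ is
harmonic in $\RR^4\setminus\{0\}$. So
\[
\langle u,-\Delta\omega\rangle=\sum_{x,\mu}\frac{g(x)+g(x+e_\mu)}2
|\nabla_\mu u|^2-\frac12\sum_x|u|^2\Delta g\ge cY^2-Cr_0^{-2}H^2.
\]
Now $|x|^{-1}\nabla_{\pm\mu}u=|x|\nabla_{\pm\mu}\omega\pm2\xi_\mu\omega$,
where $\xi=x/|x|$, up to a function of norm $O(H/r_0)$. With the same error,
\[
|x|^{-1}du=|x|d\omega+2\xi\wedge\omega,\qquad
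|x|^{-1}d^*u=|x|d^*\omega-2\iota_\xi\omega.
\]
As $|\xi\wedge\omega|^2+|\iota_\xi\omega|^2=|\omega|^2$, these formulas
bound first $\|\omega\|$ and then $H$ by $C(Y+\Gamma+H/r_0)$. Altogether
$H^2\lesssim H\Gamma+\Gamma^2+(\eta+r_0^{-2})H^2$, and $H\lesssim\Gamma$
follows.

Apply this to $\omega=\chi B$, where $\chi$ is supported in
$\{r_1/2\le|x|\le2r_2\}$, equals $1$ on $\{3r_1/4\le|x|\le3r_2/2\}$, and has
$|\nabla\chi|\lesssim1/|x|$. Let $\Omega$ be the union of the two end zones
$\{r_1/4\le|x|<r_1\}$ and $\{r_2\le|x|<4r_2\}$. As in (\ref{eq:hodge}),
$|dB|+|d^*B-J|\lesssim\tilde B^2$, and here the constant does not involve
$M$. With (\ref{eq:absorb}) we get
$\Gamma\lesssim r_2\|J\|+\|B\|_\Omega+\eta H$. Thus, for small $\eta$,
\begin{equation}
\|B\|^2_{r_1\le|x|<r_2}\le C_1\|B\|_\Omega^2+C_1r_2^2\|J\|^2.\label{eq:hole}
\end{equation}

Let $\theta=C_1/(C_1+1)$ and $k=\lceil2\log\delta/\log\theta\rceil$. At most
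$n_0=\lceil8E/\eta^2\rceil$ shells are not good. So among the first
$(n_0+1)(4k+9)$ shells beyond radius $1/\delta$ there are $4k+8$ consecutive
good ones, which form a set $\{4^{-k-2}R\le|x|<4^{k+2}R\}$. This set lies
within radius $\delta^{-K}$, where $K=K(G,E)$. Let $E_i$ be the sum of
$|B|^2$ over $4^{-i}R\le|x|<4^iR$. By (\ref{eq:hole}),
\[
E_i\le\theta E_{i+1}+\delta^{-2K}\|J\|^2,\qquad2\le i\le k+1.
\]
Hence $E_2\lesssim\theta^k+\delta^{-2K}\|J\|^2$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:none}]
Take $K$ from lemma \ref{lem:neck}, then $M\ge2K+10$ and $q=M+2$. Suppose
that $U$ is $\epsilon$-admissible and that $\|J\|<b^q$. Translate $U$ so that
the maximum $b$ is attained at $0$, and consider the flow through $U$.

Since $|\partial_t\nabla_wB|\lesssim\tilde J$, we have
\[
m^{2M-1}|\dot m|\lesssim\|J\|\le b\cdot b^{M+1}\lesssim\epsilon m^{2M+2}.
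\]
For small $\epsilon$ this gives $|\dot m|<\kappa m^3$, so $b>\kappa m^2$ by
lemma \ref{lem:smooth}. In particular $m\lesssim\sqrt\epsilon$ is small.

Use lemma \ref{lem:neck} with $\delta=m^2$. As $\|J\|\lesssim m^{2M+4}$, we
get an $R\in[m^{-2},m^{-2K}]$ with $\beta\lesssim m^2$. Moreover
$|\dot I_R|+\cD\lesssim R^2\|J\|\lesssim m^6$ and $Rm^{M-4}\le m^6$. Theorem
\ref{thm:virial} now gives $W_R\lesssim m^3$, while lemma \ref{lem:uncert}
gives $W_R\gtrsim m^2$. For small $\epsilon$ this is a contradiction.
\end{proof}

\begin{rem*}
We do not know whether $\epsilon$ can be taken independent of $E$. The
precision $M$ required by the proof grows with $E$, since more action allows
more shells that are not good.
\end{rem*}

\section{The flow}

Let $I=\sum_p|x_p|^2\real\tr(1-P_p)$ be the second moment of the action
density.

\begin{thm}\label{thm:flow}
For every $G$ and $E$ there is an $\epsilon>0$ with the following property.
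Suppose that a Wilson flow on $\ZZ^4$ has $S(0)\le E$ and $I(0)<\infty$, and
is $\epsilon$-admissible on $[0,t_1]$. If $S(t_1)\ge s>0$, then
\[
t_1\le C(G,E,s)\,(1+I(0))^2.
\]
In particular, a flow with such initial data which is
$\epsilon$-admissible for all times has $S(t)\to0$.
\end{thm}

Theorem \ref{thm:virial} is useful only when $m$ is smaller than a negative
power of $R$. We shall use theorem \ref{thm:none} to show that the other
times are few.

\begin{proof}
Take $\epsilon$ and $q$ from theorem \ref{thm:none}. Its statement does not
involve $M$, so we are free to choose a new precision. Put $p=4q$ and
$M=10p+10$. Constants may now depend on $s$.

We begin with two consequences of lemma \ref{lem:smooth}:
\begin{equation}
m^p\le-\frac1{(p-2)\kappa}\frac d{dt}m^{p-2}+C\|J\|^2,\qquad
m^3\le-\frac{\dot m}\kappa+CmW.\label{eq:two}
\end{equation}
If $b\le\kappa m^2$, both hold without their last terms. Otherwise use
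$\dot m\le Cm^3$, together with $m^p\lesssim b^{2q}\le\|J\|^2$ for the first,
and $m^2\lesssim W$ (lemma \ref{lem:uncert}) for the second. Since
$\int\|J\|^2\le E$, the first inequality gives
\begin{equation}
\int_0^{t_1}m^p\,dt\le C,\label{eq:mp}
\end{equation}
with $C$ independent of $s$.

Let $\Lambda\ge I(0)$ be large, put $R=\Lambda^5$, and consider times
$t\le\min(t_1,\Lambda^3)$. By theorem \ref{thm:virial},
$I_R\lesssim\Lambda^3$, and hence
$\|B\|_{|x|\ge R/2}\lesssim\Lambda^{-7/2}$. If $r=C\sqrt{1+I_R}$ with a
suitable $C$, then $r\le R/2$ and the action outside radius $r$ is at most
$s/2$. So (\ref{eq:uncert}) gives
\begin{equation}
W\gtrsim\frac1{1+I_R}.\label{eq:Wlow}
\end{equation}
As $W\lesssim m^2$, this also shows that $R\ge1/m$.

Call a time \emph{bad} if $m>\Lambda^{-1/(2p)}$. By (\ref{eq:mp}) the bad
times have measure $O(\Lambda^{1/2})$. At these times
$\dot I_R+\frac16W\le C$. At all other times $Rm^{M-4}\le m^6$, so theorem
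\ref{thm:virial} and (\ref{eq:tail}) give
\[
\dot I_R+\tfrac16W\le C\big(m^3+m\|J\|+\Lambda^{-5}\big).
\]
Here we used $Cm^2\sqrt\cD-\cD\le C^2m^4$ and
$m^2\sqrt\beta\le m^3+\beta^{3/2}$. By the second inequality of
(\ref{eq:two}),
\[
\int_0^tm^3\lesssim\Lambda^{1/2}+\Lambda^{-1/(2p)}\int_0^tW,
\]
and by the inequalities of H\"older and Young,
\[
\int_0^tm\|J\|\lesssim t^{1/6}\Big(\int_0^tm^3\Big)^{1/3}
\lesssim\Lambda^{3/4}+\int_0^tm^3.
\]
Integrating, we find
\[
I_R(t)+\big(\tfrac16-C\Lambda^{-1/(2p)}\big)\int_0^tW\le I(0)+C\Lambda^{3/4}.
\]
Thus $\int_0^tW\lesssim\Lambda$ and, as $\Lambda\to\infty$,
\begin{equation}
I_R(t)+\frac16\int_0^tW\le I(0)+o(\Lambda),\qquad R=\Lambda^5,\quad
t\le\min(t_1,\Lambda^3).\label{eq:main}
\end{equation}
Now $I_R\lesssim\Lambda$, so $W\gtrsim1/\Lambda$ by (\ref{eq:Wlow}), and
$\min(t_1,\Lambda^3)\lesssim\Lambda^2$. If $\Lambda$ exceeds a constant, this
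means $t_1\lesssim\Lambda^2$.
\end{proof}

A topological charge prevents the action from tending to zero. Let $A$ be a
smooth $G$-connection on $\RR^4$ whose curvature satisfies
\begin{equation}
|\nabla_A^kF_A|\le C_k(1+|x|)^{-4}\quad\text{for all }k,\qquad
\int\tr F_A\wedge F_A\ne0.\label{eq:A}
\end{equation}
Every non-flat instanton is of this kind, since by Uhlenbeck's theorem
\cite{U82} a Yang--Mills connection of finite action on $\RR^4$ extends
smoothly to a bundle over $S^4$. Let $U^\rho_\mu(x)$ be the parallel
transport of $A$ from $(x+e_\mu)/\rho$ to $x/\rho$. Let $t_\epsilon(\rho)$
be the infimum of the times at which the flow started from $U^\rho$ is not
$\epsilon$-admissible.

\begin{cor*}
If $A$ satisfies (\ref{eq:A}), there are $\epsilon_A>0$ and $C_A$ such that
$t_\epsilon(\rho)\le C_A\rho^4$ for all $\epsilon\le\epsilon_A$ and all large
$\rho$.
\end{cor*}

\begin{proof}
In the radial gauge on the unit ball around $z$, the connection and all its
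derivatives are $O((1+|z|)^{-4})$. Taylor's formula then gives, at time $0$,
\begin{equation}
\rho^{2+|w|}|\nabla_wB(x)|+\rho\,\big|\rho^2B(x)-F_A(x/\rho)\big|
\le C_{A,w}(1+|x|/\rho)^{-4}.\label{eq:initial}
\end{equation}
So $S(0)$ is bounded by some $E$, $m(0)\lesssim1/\rho$, and
$\rho^{-2}I(0)\to\frac12\int|x|^2|F_A|^2$. Keep $p$ and $M$ as in the last
proof, and define
\[
Q=-\tfrac12\langle F,*F\rangle=\tfrac12\big(\|F^-\|^2-\|F^+\|^2\big).
\]
As $\|F-B\|\lesssim m$, $Q(0)$ tends to $\frac12\int\tr F_A\wedge F_A\ne0$.
Modulo $\PP_M$, the flow is the variation (\ref{eq:var}) with
$\alpha_\mu=-\phi(D_\mu)^{-1}J_\mu$. Summation by parts and the Bianchi
identity in (\ref{eq:rules}) therefore give
\begin{equation}
|\dot Q|\lesssim m^{M-2}.\label{eq:Q}
\end{equation}
Up to time $t_\epsilon(\rho)$ we have
$m\le\max(m(0),\sqrt{2\epsilon/\kappa})$ by lemma \ref{lem:smooth}. So by
(\ref{eq:mp}) the change in $Q$ is $O(\sqrt\epsilon+1/\rho)$. Since
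$|Q|\lesssim S$, for small $\epsilon$ and large $\rho$ the action stays above
some $s=s(A)>0$. Theorem \ref{thm:flow} applies.
\end{proof}

\section{\label{sec:exact}The exact lifetime}

Let $G=SU(2)$, identified with the unit quaternions (so that
$|\mathbf i|^2=2$ in our norm), and write
$x=x_1+x_2\mathbf i+x_3\mathbf j+x_4\mathbf k$ and $r^2=\sum x_\mu^2$. The
BPST instanton of size $\lambda$ is
\[
A_\lambda=\frac{\imag(\bar x\,dx)}{\lambda^2+r^2},\qquad
F_{A_\lambda}=\frac{\lambda^2\,d\bar x\wedge dx}{(\lambda^2+r^2)^2}.
\]
It is anti-self-dual. We take $A=A_1$, so that $U^\rho$ is the instanton of
size $\rho$ sampled on $\ZZ^4$.

\begin{thm}\label{thm:exact}
For the BPST instanton and every fixed $0<\epsilon\le\epsilon_A$,
\[
\lim_{\rho\to\infty}\frac{t_\epsilon(\rho)}{\rho^4}=\frac54.
\]
\end{thm}

We shall use the classification of Atiyah, Hitchin and Singer \cite{AHS},
combined with \cite{U82}: an anti-self-dual $SU(2)$-connection on $\RR^4$
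with the same action as $A_1$ is gauge equivalent to a translate of some
$A_\lambda$.

The number $\frac54$ comes from three integrals. For $\lambda=1$, the
$(1,2)$ component of the curvature is $2\mathbf i(1+r^2)^{-2}$, so the action
density is $24(1+r^2)^{-4}$. The covariant derivative of this component in
direction $1$ is
\[
(-8x_1\mathbf i-4x_4\mathbf j+4x_3\mathbf k)(1+r^2)^{-3}.
\]
Its squared norm has integral $48\int r^2(1+r^2)^{-6}=\frac85\pi^2$, and by
rotational symmetry all twelve ordered pairs $(\mu,\nu)$ give the same
value. Thus, for the connection $A_\lambda$,
\begin{equation}
\begin{gathered}
\tfrac12\int|F_{A_\lambda}|^2=4\pi^2,\qquad
\tfrac12\int r^2|F_{A_\lambda}|^2=8\pi^2\lambda^2,\\
\sum_{\mu\ne\nu}\int|\nabla_{A_\lambda,\mu}(F_{A_\lambda})_{\mu\nu}|^2
=\frac{96\pi^2}{5\lambda^2}.
\end{gathered}\label{eq:numbers}
\end{equation}

\begin{proof}[Proof of theorem \ref{thm:exact}]
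We keep the notation of the previous section, with
$\Lambda=I(0)=(8\pi^2+o(1))\rho^2$. Fix a large $L$, so that $m(0)<L/\rho$.
Let $t_L$ be the first time at which $m=L/\rho$, or $2\rho^4$ if that is
smaller. On $[0,t_L]$ we have $b\lesssim L^2/\rho^2$, so by continuity
$t_L\le t_\epsilon(\rho)$ for large $\rho$. Until the last paragraph we work
on $[0,t_L]$, constants may depend on $L$, and $o(1)$ is uniform in $t$.

We first show that the field stays almost anti-self-dual. By
(\ref{eq:PhiPhi}),
\[
S=\tfrac12\|F\|^2+O(m^2)=Q+\|F^+\|^2+O(\rho^{-2}).
\]
By (\ref{eq:Q}), $Q$ changes by $O(\rho^{-2})$, and by (\ref{eq:initial}),
$\|F^+(0)\|\lesssim1/\rho$. Since $\dot S=-\|J\|^2$, we get
\begin{equation}
\|F^+(t)\|^2+\int_0^t\|J\|^2\lesssim\rho^{-2},\qquad
\int_0^t\|J\|\lesssim\rho,\qquad S(t)=4\pi^2+o(1).\label{eq:asd}
\end{equation}
By (\ref{eq:PF}) and (\ref{eq:rules}),
$J_\nu\in-(1+\frac12D_\nu)\sum_\mu D_\mu F_{\mu\nu}+\PP_5$. Applying
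$1-\frac12D_\nu$, we see that $\sum_\mu D_\mu F_{\mu\nu}$ has norm
$O(\|J\|+m^3)$. By the Bianchi identity the same holds with $F^+$ in place
of $F$. The Weitzenb\"ock formula for self-dual forms, whose curvature term
involves only $F^+$, uses nothing but (\ref{eq:rules}) and summation by
parts. With $\nabla_\mu F^+\equiv\phi(D_\mu)D_\mu F^+$ it gives
\[
\|\nabla F^+\|^2\lesssim\|J\|^2+m^6+\sum_x|F^+|^3.
\]
The last sum is at most $\|F^+\|\,\|F^+\|_4^2\lesssim\rho^{-1}\|\nabla F^+\|^2$
and can be absorbed. So for every $R\ge1$,
\begin{equation}
\gamma\lesssim R\|F^+\|_4\lesssim R\big(\|J\|+\rho^{-3}\big).
\label{eq:gamma}
\end{equation}

Next we identify the shape of the field. Define $\lambda(t)>0$ by
\[
W(t)=\frac{96\pi^2}{5\rho^2\lambda(t)^2}.
\]
By (\ref{eq:Wlow}), (\ref{eq:main}) and $W\lesssim m^2$, we have
$c\le\lambda\le C$ and $m\gtrsim1/\rho$. By (\ref{eq:main}) and
(\ref{eq:tail}), for every large fixed $N$,
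\begin{equation}
\|B\|_{|x|\ge N\rho/2}\lesssim\frac1N,\qquad
W-W_{N\rho}\lesssim\frac1{N\rho^2}.\label{eq:tight}
\end{equation}
We claim that, with $R=N\rho$,
\begin{equation}
\rho^{-2}I_R=8\pi^2\lambda^2+O(N^{-2})+o(1),\qquad
\beta\le CN^{-2}+o(1).\label{eq:shape}
\end{equation}
It suffices to check this along a subsequence of an arbitrary sequence
$\rho\to\infty$, $t=t(\rho)$. Pass to the axial gauge, in which $U_\mu(x)=1$
whenever $x_{\mu+1}=\dotsb=x_4=0$. The other links are recovered from
\[
U_\mu(x+e_\nu)=P_{\nu\mu}(x)U_\mu(x),\qquad\nu>\mu,\quad
x_{\nu+1}=\dotsb=x_4=0.
\]
Now $\|\nabla_wB\|_\infty\lesssim\rho^{-2-|w|}$ for $|w|\le4$. By induction
on the order, $\rho(U-1)$ and its difference quotients up to order $4$, as
functions of $x/\rho$, are locally bounded. Along a subsequence they
converge, up to order $3$, to a connection and its derivatives, and
$\rho^2B$ and $\rho^3\nabla B$ converge to its curvature and the covariant
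derivative of its curvature. By (\ref{eq:asd}) and (\ref{eq:tight}) the limit
is anti-self-dual and has action $4\pi^2$, so it is a BPST instanton. Its
center is $0$, because $U^\rho$, and with it the whole flow, is invariant
under $x\mapsto-x$. By (\ref{eq:numbers}) and (\ref{eq:tight}) its size is
$\lim\lambda(t)$. Its action density is $O(r^{-8})$, and (\ref{eq:shape})
follows.

Now integrate theorem \ref{thm:virial} over $[0,t]$ with $R=N\rho$. By
(\ref{eq:asd}), $\int\cD\lesssim R^2\int\|J\|^2\lesssim N^2$. The terms
$m^2\sqrt\cD$, $m\|J\|$, $m^3$ and $Rm^{M-4}$ contribute $o(\rho^2)$. By
(\ref{eq:asd}), (\ref{eq:gamma}) and (\ref{eq:shape}),
\[
\int_0^t\beta\gamma\lesssim\big(N^{-2}+o(1)\big)\cdot N\rho\cdot\rho,\qquad
\int_0^tm^2\sqrt\beta\lesssim\big(N^{-1}+o(1)\big)\rho^2.
\]
Replacing $W_R$ by $W$ costs $O(\rho^2/N)$, by (\ref{eq:tight}). Let
$\rho\to\infty$ and then $N\to\infty$. We obtain
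\begin{equation}
8\pi^2\lambda(t)^2=8\pi^2-\frac1{6\rho^2}\int_0^tW+o(1).\label{eq:ode}
\end{equation}
In other words $\lambda^2=y+o(1)$, where
$y(t)=1-\frac25\rho^{-4}\int_0^t\lambda^{-2}$. Since $\lambda\ge c$, the
derivative of $y^2$ is $-(\frac45+o(1))\rho^{-4}$, and so
\begin{equation}
\lambda(t)^4=1-\frac{4t}{5\rho^4}+o(1),\qquad0\le t\le t_L.\label{eq:law}
\end{equation}

From here on the constants do not depend on $L$. By (\ref{eq:law}),
$t_L<2\rho^4$. So at time $t_L$ we have $m=L/\rho$ and $\dot m\ge0$. Lemmas
\ref{lem:smooth} and \ref{lem:uncert} give $W\gtrsim L^2/\rho^2$, that is,
$\lambda(t_L)\lesssim1/L$. Hence
\[
t_L=\big(\tfrac54+O(L^{-4})+o(1)\big)\rho^4.
\]
It remains to bound the time after $t_L$. By the corollary and its proof,
(\ref{eq:Wlow}) and (\ref{eq:main}) hold up to time $t_\epsilon(\rho)$, with
$R=\Lambda^5$. Combining (\ref{eq:main}) with (\ref{eq:ode}) at time $t_L$,
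we get for $t_L\le t\le t_\epsilon(\rho)$ and large $\rho$
\[
I_R(t)+\frac16\int_{t_L}^tW\le\big(8\pi^2\lambda(t_L)^2+o(1)\big)\rho^2
\lesssim\frac{\rho^2}{L^2}.
\]
By (\ref{eq:Wlow}), $W\gtrsim L^2/\rho^2$ throughout this interval.
Therefore $t_\epsilon(\rho)-t_L\lesssim\rho^4/L^4$. Letting $\rho\to\infty$
and then $L\to\infty$ proves the theorem.
\end{proof}

\end{document}
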